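\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Fusion systems on maximal class $3$-groups of rank two: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parker and Semeraro on saturated fusion systems on maximal class $3$-groups, and show that one of the families stated there to be exotic is realized by finite groups.
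\end{abstract}

\maketitle

\section{Introduction}

Blackburn \cite{Bl} gave presentations for all the $3$-groups of maximal class. In the notation of \cite{DRV,PS}, and for $r\ge 5$, let $B(r;\beta,\gamma,\delta)$ be the group generated by $s,s_1,\dots,s_{r-1}$ subject to the following relations, in which $s_r=s_{r+1}=1$:
\begin{enumerate}
\item[\textbf{R1}:] $s_i=[s_{i-1},s]$ for $2\le i\le r-1$;
\item[\textbf{R2}:] $[s_1,s_i]=1$ for $3\le i\le r-1$;
\item[\textbf{R3}:] $s_i^3s_{i+1}^3s_{i+2}=1$ for $2\le i\le r-1$;
\item[\textbf{R4}:] $[s_1,s_2]=s_{r-1}^\beta$;
\item[\textbf{R5}:] $s_1^3s_2^3s_3=s_{r-1}^\gamma$;
\item[\textbf{R6}:] $s^3=s_{r-1}^\delta$.
\end{enumerate}
Throughout, $(\beta,\gamma,\delta)$ is one of
$$(1,0,0),\quad(1,0,1),\quad(1,0,2),\quad(0,0,0),\quad(0,0,1),\quad(0,1,0),$$
or is $(0,2,0)$ with $r$ even. These groups represent the isomorphism classes of maximal class groups of order $3^r$. We put $\gamma_1(S)=\langle s_1,\dots,s_{r-1}\rangle$ and $V_d=\langle ss_1^d,s_{r-1}\rangle$ for $d\in\{0,1,2\}$.

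A saturated fusion system $\F$ on a $3$-group $S$ is \emph{reduced} if $O_3(\F)=1$ and $O^3(\F)=O^{3'}(\F)=\F$. It is \emph{exotic} if it is not the fusion system of a finite group with Sylow $3$-subgroup $S$. We prove \cite[Theorem 1.1]{PS} in the following corrected form.

\begin{Thm}\label{main}
Let $\F$ be a saturated fusion system on $S=B(r;\beta,\gamma,\delta)$, $r\ge5$, which has an essential subgroup.

If $\beta=0$, then $\delta=0$. In this case either $\F$ is described in \cite[Theorem 5.10]{DRV}, or $r$ is odd, $\gamma=1$ and $\F$ is the fusion system of a group $\gamma_1(S)\rtimes\SL_2(3)$.

If $\beta\ne0$, then $|\Out_\F(S)|=2$, $\Aut_\F(E)\cong\SL_2(3)$ for every essential subgroup $E$, and one of the following holds.
\begin{enumerate}
\item[(i)] $S=B(r;1,0,0)$, the essential subgroups form the $\F$-class of $V_0$, and either
\begin{enumerate}
\item[(a)] $r$ is even and $\F$ is reduced; or
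\item[(b)] $r=2k+1$, and $O^3(\F)$ has index $3$ in $\F$ and is isomorphic to the $3$-fusion system of $\PSL_3(q)$ for a prime power $q$ with $v_3(q-1)=k$.
\end{enumerate}
\item[(ii)] $S=B(r;1,0,2)$, $r$ is even, $\F$ is reduced, and the essential subgroups form
\begin{enumerate}
\item[(a)] the $\F$-class of $V_1$;
\item[(b)] the $\F$-class of $V_2$; or
\item[(c)] two $\F$-classes, those of $V_1$ and $V_2$.
\end{enumerate}
\end{enumerate}
For each $r$ of the stated parity, each of these five cases occurs and determines $\F$ up to isomorphism. The systems in \textup{(i)(a)} and \textup{(ii)} are exotic. The system in \textup{(i)(b)} is realized by a group $\PSL_3(q).3$.
\end{Thm}

The statement differs from that in \cite{PS} in two places; our references are to the arXiv version of September 2018. First, it is asserted there that the systems in (i)(b) are also exotic. That assertion is false, and Lemma~\ref{odd} gives a counterexample for every odd $r$. The group we use is the case $p=3$ of a construction of Grazian and Parker \cite{GP}, who extend $\PSL_p(q)$ by the product of a field and a diagonal automorphism. Second, \cite[Lemma 4.4]{PS} allows $\gamma_1(S)$ to be essential in $B(2k+1;0,1,0)$, and this possibility is not pursued there. It does occur. We have not been able to confirm that it appears in the tables of \cite{DRV}, so we treat it directly and list it separately.

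The proof in \cite{PS} rests on the determination of $\Aut(S)$ for all of Blackburn's groups, which takes several pages of commutator calculations. We need only the two signs by which an automorphism acts on $S/\gamma_1(S)$ and $\gamma_1(S)/S'$. When $\beta\neq0$, relation \textbf{R4} shows that every automorphism acts with the same sign on $S/\gamma_1(S)$ and on $Z(S)$. This fixes the order of the essential subgroups, their automizers and $\Out_\F(S)$. A single formula for cubes then locates the essential subgroups and also produces the one automorphism needed for existence. No computer calculation is involved. Finally, $O^3(\F)$ is identified in (i)(b) by uniqueness, with no appeal to the tables of \cite{DRV}.

Several ingredients are known, and we include their proofs. Most of Section~\ref{s:groups} goes back to \cite{Bl}, and versions of it and of Lemmas~\ref{ess} and \ref{lift} are in \cite{DRV,PS}. For arbitrary primes, the essential subgroups and the action of $p'$-automorphisms on the lower central factors are studied in \cite{Gr,GP}; for $p=3$, the memoir \cite{GP} quotes \cite{DRV,PS}. We obtain saturation from the same criterion as \cite{PS}. Like \cite{PS}, we rely on \cite[Theorem 5.10]{DRV} for the list of saturated fusion systems with an essential subgroup on $B(r;0,0,0)$ and $B(2k;0,\gamma,0)$, which is the list to which Theorem~\ref{main} refers. We use nothing else from \cite{DRV}, and no result of \cite{PS}, \cite{Gr} or \cite{GP}. The classification of the finite simple groups enters only in Lemma~\ref{exotic}.

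Our reference for fusion systems is \cite{AKO}. Maps act on the right, and $[x,y]=x^{-1}y^{-1}xy$.

\section{Commutators and cubes in maximal class $3$-groups}\label{s:groups}

Let $S=B(r;\beta,\gamma,\delta)$ with $r\ge5$. Write $A=S_1=\gamma_1(S)$, $z=s_{r-1}$ and $Z=Z(S)$, and for $i\ge2$ let $S_i$ be the $i$th term of the lower central series. As $S$ has maximal class, $S_2=\Phi(S)$, $S_{r-1}=Z$, and $S_i$ is the only normal subgroup of index $3^i$ for $2\le i\le r$. Since $S=\langle s,s_1\rangle$ and $z\in S_4$, relations \textbf{R1}, \textbf{R2} and \textbf{R4} give $S_i=\langle s_i\rangle S_{i+1}$ by induction on $i$. Thus $|S:A|=3$ and $Z=\langle z\rangle$.

\begin{Lem}\label{comm}
We have $A=C_S(S_3)$ and $A'=\langle z^\beta\rangle$. In particular, $A$ is characteristic in $S$ and $S_2$ is abelian. For $1\le i\le r-2$,
\begin{equation}\label{bil}
[y,x]\in s_{i+1}^{en}S_{i+2}\qquad\text{whenever } y\in s_i^nS_{i+1}\text{ and } x\in s^eA .
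\end{equation}
\end{Lem}

\begin{proof}
The normal subgroup $C_S(S_3)$ contains $s_1$ by \textbf{R2}, and hence contains $A$ by \textbf{R1}. It is proper because $S_3>Z$. As $A=\langle s_1,s_2\rangle S_3$, relation \textbf{R4} gives $A'=\langle z^\beta\rangle$. It follows that $[S_i,A]\le S_{i+2}$ for all $i\geq 1$. So commutation induces a bilinear map $S_i/S_{i+1}\times S/A\to S_{i+1}/S_{i+2}$, and (\ref{bil}) follows from \textbf{R1}.
\end{proof}

\begin{Lem}\label{endo}
Cubing is an endomorphism of $A$ with kernel $S_{r-2}$. Hence $|E/\Phi(E)|\le9$ for all $E\le A$.
\end{Lem}

\begin{proof}
Cubing is an endomorphism because $A'$ is central of order at most $3$. Its image contains $S_4$ by \textbf{R3}, and then $S_3$ by \textbf{R5}. So the kernel has order at most $9$, and it contains $S_{r-2}$ by \textbf{R3}. The cubes in $E$ therefore form a subgroup of $\Phi(E)$ of index at most $9$ in $E$.
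\end{proof}

\begin{Lem}\label{cubes}
Let $x\in S\setminus A$. Then $x^3\in Z$, $C_S(x)=\langle x\rangle Z$ and $x^S=xS_2$. In particular, all elements of $xS_2$ have the same cube. If $a\in A$ and $b=[a,x]$, then
\begin{equation}\label{cube}
(xa)^3=x^3\cdot a^3b^3[b,x]\cdot[a,b].
\end{equation}
Consequently, for every integer $d$,
\begin{equation}\label{quad}
(ss_1^d)^3=z^{\delta+\gamma d+\beta d^2}.
\end{equation}
\end{Lem}

\begin{proof}
By (\ref{bil}), $C_A(x)=Z$. Hence $x^3\in Z$, $C_S(x)=\langle x\rangle Z$ has order $9$, and the class of $x$ fills $xS_2$. Next,
$$(xa)^3=x^3a^{x^2}a^xa=x^3\cdot ab^2[b,x]\cdot ab\cdot a .$$
Here $[b,x]\in S_3\le Z(A)$, and moving the letters $a$ to the left contributes $[b,a]^5=[a,b]$. This proves (\ref{cube}). For $x=s$ and $a=s_1^d$ we have $b\in s_2^dZ$ and $[b,s]=s_3^d$, so the three factors in (\ref{cube}) are $z^\delta$, $z^{\gamma d}$ and $z^{\beta d^2}$.
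\end{proof}

\section{Signs of automorphisms of maximal class $3$-groups}

An automorphism $\alpha$ of $S$ acts on $S/A$ and on $A/S_2$ by signs, which we denote by $e=e(\alpha)$ and $f=f(\alpha)$ respectively. The kernel of $\alpha\mapsto(e,f)$ acts unipotently on $S/\Phi(S)$, so it is a $3$-group. By (\ref{bil}), $\alpha$ acts on $S_i/S_{i+1}$ by the sign $e^{i-1}f$. In particular, $z\alpha=z^{e^rf}$.

\begin{Lem}\label{signs}
Let $\alpha\in\Aut(S)$.
\begin{enumerate}
\item[(i)] If $\beta\ne0$ or $S=B(r;0,0,1)$, then $z\alpha=z^e$ and so $f=e^{r-1}$.
\item[(ii)] If $S=B(r;0,1,0)$ and $r$ is odd, then $e=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\beta=1$, then Lemma~\ref{comm} gives $z\alpha=[s_1\alpha,s_2\alpha]=[s_1^f,s_2^{ef}]=z^e$. In $B(r;0,0,1)$ every element of $sA$ has cube $z$ by Lemma~\ref{cubes}, so $z\alpha=(s\alpha)^3=z^e$.

In $B(r;0,1,0)$ we have $(ss_1^d)^3=z^d$. As $s\alpha$ has order $3$, it lies in $s^eS_2$. Thus $(ss_1)\alpha\in(ss_1^{ef})^eS_2$, and cubing gives $z\alpha=z^f$. Hence $e^r=1$.
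\end{proof}

\begin{Lem}\label{theta}
If $r$ is even, then $S$ has an automorphism $\theta$ of order $2$ which inverts $s$, $s_1$ and $z$.
\end{Lem}

\begin{proof}
Put $t=s^{-1}$, $t_1=s_1^{-1}$ and $t_i=[t_{i-1},t]$ for $i\geq 2$. By (\ref{bil}), $t_i\in s_i^{(-1)^i}S_{i+1}$, so $t_{r-1}=z^{-1}$. These elements generate $S$, and they satisfy \textbf{R1}, \textbf{R2}, \textbf{R4} and \textbf{R6} by Lemma~\ref{comm}. By (\ref{cube}),
$$(tt_i)^3=t^3\cdot t_i^3t_{i+1}^3t_{i+2}\cdot[t_i,t_{i+1}].$$
For $i\ge2$ we have $(tt_i)^3=t^3$ and $[t_i,t_{i+1}]=1$, which gives \textbf{R3}. For $i=1$ the left side is $(s_1s)^{-3}=z^{-\delta-\gamma-\beta}$, while $t^3=z^{-\delta}$ and $[t_1,t_2]=z^{-\beta}$. This gives \textbf{R5}.
\end{proof}

\section{Saturated fusion systems on maximal class $3$-groups}

Let $\F$ be a saturated fusion system on $S$ with an essential subgroup. An essential subgroup $E$ is proper, $\F$-centric and fully normalized, and $\Out_\F(E)$ has a strongly $3$-embedded subgroup. So $\Out_\F(E)$ has order divisible by $3$ and $O_3(\Out_\F(E))=1$; in particular it acts faithfully on $E/\Phi(E)$. Alperin's Theorem \cite[Theorem I.3.5]{AKO} says that every morphism in $\F$ is a composite of restrictions of $\F$-automorphisms of $S$ and of essential subgroups.

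\begin{Lem}\label{ess}
Let $E$ be essential. Then $|E/\Phi(E)|=9$, and $\Out_\F(E)$ acts on this quotient as $\SL_2(3)$ or $\GL_2(3)$. Either $E=A$ and $\beta=0$, or $E$ is $\langle x\rangle Z$ or $\langle x\rangle S_{r-2}$ for some $x\in S\setminus A$ of order $3$.
\end{Lem}

\begin{proof}
As $E$ is centric, $E\ge Z\ge A'$. If there is some $x\in E\setminus A$, then $E\cap A$ is normalized by $A$ and $x$, so it equals $S_i$ for some $i$ with $2\le i\le r-1$. By (\ref{bil}), $E'=S_{i+1}$, which has index $9$ in $E$. With Lemma~\ref{endo}, this gives $|E/\Phi(E)|\le9$ in all cases. So $\Out_\F(E)$ is a subgroup of $\GL_2(3)$ with more than one Sylow $3$-subgroup, and the first assertion follows. In particular, $\Aut_\F(E)$ is transitive on the four maximal subgroups of $E$.

Suppose that $E\not\le A$, with $x$ and $i$ as above. If $i\le r-3$, then $S_i=C_E(E')$ is a characteristic maximal subgroup of $E$, which is impossible. So $i\ge r-2$. Now $S_i$ has exponent $3$, hence so does every maximal subgroup of $E$, and $x^3=1$.

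Suppose that $E\le A$, and let $3^{m+1}$ be the exponent of $E$. By Lemma~\ref{endo}, $y\mapsto y^{3^m}$ induces a non-zero $\Aut_\F(E)$-homomorphism from the irreducible module $E/\Phi(E)$ to $\Omega_1(E)\le S_{r-2}$. It must be an isomorphism onto $S_{r-2}$, so $\Out_\F(E)$ acts faithfully and irreducibly on $S_{r-2}$. As $A$ normalizes $E$ and centralizes $S_{r-2}$, faithfulness gives $A\le EC_S(E)=E$. As $A'<S_{r-2}$, irreducibility then gives $A'=1$.
\end{proof}

\begin{Lem}\label{lift}
Let $E$ be essential. Every element of $\Aut_\F(E)$ which normalizes $\Aut_S(E)$ extends to an element of $\Aut_\F(S)$. In particular, some $\theta_E\in\Aut_\F(S)$ normalizes $E$ and inverts $E/\Phi(E)$. It has $(e,f)=(1,-1)$ if $E=A$, and $e=-1$ otherwise.
\end{Lem}

\begin{proof}
By saturation, such an element extends to $N=N_S(E)$, which is non-abelian as $E$ is centric. By Alperin's Theorem it is enough to show that no $\F$-conjugate of $N$ lies in an essential subgroup $X$. By Lemma~\ref{ess}, such an $X$ would be $\langle x\rangle S_{r-2}$, of order $27$. Then $E$ would be $\F$-conjugate to a maximal subgroup of $X$, and so to $S_{r-2}$. But $S_{r-2}$ is not centric.

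The element $-1$ is central in $\Out_\F(E)$, so a preimage in $\Aut_\F(E)$ extends to the required $\theta_E$. If $E=A$, then $\theta_E$ centralizes $\Out_S(A)\cong S/A$ and inverts $A/S_2$. Otherwise it inverts $E/(E\cap A)\cong S/A$.
\end{proof}

\begin{Lem}\label{abelian}
Theorem~\ref{main} holds when $\beta=0$.
\end{Lem}

\begin{proof}
In $B(r;0,0,1)$ no element outside $A$ has order $3$, by Lemma~\ref{cubes}. So $A$ would be essential, and $\theta_A$ would contradict Lemma~\ref{signs}(i). Hence $\delta=0$. If $r$ is even or $\gamma=0$, then \cite[Theorem 5.10]{DRV} applies.

Suppose that $r$ is odd and $\gamma=1$. By Lemmas~\ref{signs}(ii) and \ref{lift}, $A$ is the only essential subgroup, and no element of $\Aut_\F(A)$ inverts $\Aut_S(A)$. Thus $A$ is normal and centric in $\F$, and $\Aut_\F(A)\cong\SL_2(3)$. By the model theorem \cite[Theorem I.4.9]{AKO}, $\F$ is realized by a finite group $G$ with $A=C_G(A)\trianglelefteq G$ and $G/A\cong\SL_2(3)$. An involution of $G$ inverts $A$ and is central modulo $A$, so its centralizer is a complement to $A$ by the Frattini argument.
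\end{proof}

The last case occurs for every $r=2k+1\ge5$. Indeed, let $\omega$ be a primitive cube root of unity. The $2$-dimensional $3$-adic representation of $\SL_2(3)$ gives an action on $\Lambda=\mathbb Z[\omega]/(3^k)$ in which an element $y$ of order $3$ acts as $\omega$. Twist this action by a scalar character of order $3$, so that $y$ acts as $u=(1+3^{k-1})\omega$. Then $(u-1)\Lambda=(\omega-1)\Lambda$ and $1+u+u^2=3^{k-1}\omega(1+2\omega)\ne0$. So $\Lambda\rtimes\langle y\rangle$ has maximal class, and has elements of both orders $3$ and $9$ outside $\Lambda$. By Lemma~\ref{cubes} it is $B(r;0,1,0)$.

For the rest of the paper $\beta=1$, and so $\gamma=0$. By Lemma~\ref{cubes}, each subgroup $\langle x\rangle Z$ with $x\notin A$ is $S$-conjugate to exactly one $V_d$, and $V_d$ is elementary abelian if and only if $d^2+\delta\equiv0\pmod 3$. Set
$$D=\{d\in\{0,1,2\}\mid V_d\text{ is $\F$-essential}\}.$$

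\begin{Lem}\label{class}
The following hold.
\begin{enumerate}
\item[(i)] $|\Out_\F(S)|=2$. Every essential subgroup $E$ is $S$-conjugate to some $V_d$, its $\F$-class is its $S$-class, and $\Aut_\F(E)=\SL(E)$.
\item[(ii)] Either $\delta=0$ and $D=\{0\}$, or $\delta=2$, $r$ is even and $\emptyset\ne D\subseteq\{1,2\}$.
\item[(iii)] $\F$ is determined up to isomorphism by $S$ and $D$.
\item[(iv)] A saturated subsystem on $S$ which contains $\Aut_\F(E)$ for every essential $E$ is equal to $\F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $E$ be essential. Then $E\not\le A$ by Lemma~\ref{ess}, so $e(\theta_E)=-1$. By Lemma~\ref{signs}(i), $e=1$ implies $f=1$. Hence $K=\ker e$ is a $3$-group of index $2$ in $\Aut(S)$. As $\Out_\F(S)$ is a $3'$-group, it has order $2$, and $\Aut_\F(S)=\langle\theta_E\rangle\Inn(S)$.

By Lemma~\ref{signs}(i), $\theta_E$ inverts $z$. If $|E|=27$, then $\theta_E$ would centralize $E'=Z$, since it inverts $E/Z$. So $E=\langle x\rangle Z$ with $x^3=1$. The automorphism of $E$ fixing $x$ and inverting $z$ normalizes $\Aut_S(E)$, but does not extend to $S$, again by Lemma~\ref{signs}(i). Thus $\Aut_\F(E)=\SL(E)$ by Lemma~\ref{lift}. As all essential subgroups have order $9$, Alperin's Theorem shows that the $\F$-class of $E$ is its orbit under $\langle\theta_E\rangle\Inn(S)$, which is its $S$-class. This proves (i).

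Each $d\in D$ satisfies $d^2+\delta\equiv0\pmod 3$. This gives (ii), apart from the parity of $r$ when $\delta=2$. In that case $\theta_E$ permutes $V_1S_2$ and $V_2S_2$ and fixes one of them, so it fixes both. It also fixes $A$, and so acts on $S/S_2$ as a scalar. Therefore $-1=f(\theta_E)=(-1)^{r-1}$, and $r$ is even.

The group $\Aut_\F(S)$ is generated by $\Inn(S)$ and a Sylow $2$-subgroup of $\Aut(S)$, so it is unique up to $K$-conjugacy. Being a $3$-group, $K$ fixes each of the at most two $S$-classes of elementary abelian subgroups $V_d$. So conjugating $\F$ by an element of $K$ does not change $D$, and (iii) follows from (i) and Alperin's Theorem.

In a subsystem as in (iv), every $\F$-essential subgroup remains essential. By (i), applied to the subsystem, it contains $\Aut_\F(S)$. Now (iv) follows from Alperin's Theorem.
\end{proof}

We shall use the following standard facts \cite[Proposition I.4.5 and Section I.7]{AKO}. The group $O_3(\F)$ is an $\Aut_\F(E)$-invariant subgroup of each essential subgroup $E$. The subsystem $O^{3'}(\F)$ is a saturated system on $S$ containing $O^{3'}(\Aut_\F(P))$ for all $P\le S$. We have $O^3(\F)=\F$ if and only if the focal subgroup of $\F$ is $S$. If $\F$ is realized by $G$, then $O^3(\F)$ is the fusion system of $O^3(G)$ on $S\cap O^3(G)$.

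We also use a special case of \cite[Proposition 5.1]{BLO} (see also \cite[Theorem C]{Se}). \emph{Let $S$ be a normal Sylow $3$-subgroup of a finite group $H$. Let $Q_1,\dots,Q_m\le S$ be elementary abelian of order $9$, self-centralizing in $H$ and pairwise non-conjugate in $H$. If $\Aut_H(Q_i)$ is strongly $3$-embedded in $\Delta_i\le\Aut(Q_i)$ for each $i$, then $\F_S(H)$ and the $\Delta_i$ generate a saturated fusion system.} The further hypotheses of the general result concern proper subgroups of the $Q_i$, and hold here because no subgroup of order at most $3$ is centric.

\begin{Lem}\label{even}
If $r$ is even, then $\F$ is reduced, and every set $D$ allowed by Lemma~\ref{class}\textup{(ii)} occurs.
\end{Lem}

\begin{proof}
Let $E$ be essential. It is irreducible under $\Aut_\F(E)$ and is not normal in $S$, so $O_3(\F)=1$. As $\theta_E$ has $e=f=-1$, we have $[S,\theta_E]=S$, and so $O^3(\F)=\F$. Lemma~\ref{class}(iv) gives $O^{3'}(\F)=\F$.

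For existence, take $\theta$ from Lemma~\ref{theta} and put $H=S\rtimes\langle\theta\rangle$. Let $d\in D$. As $\theta$ inverts $S/S_2$, it preserves the $S$-class of $V_d$. This class has odd size, so $\theta$ normalizes a member $Q_d$. The involution $\theta$ inverts $Z$ and $Q_d/Z$, and hence inverts $Q_d$. So $C_H(Q_d)=Q_d$, and $\Aut_H(Q_d)=\Aut_S(Q_d)\times\langle-1\rangle$ is strongly $3$-embedded in $\SL(Q_d)$. Thus $\F_S(H)$ and the groups $\SL(Q_d)$, $d\in D$, generate a saturated fusion system. In this system $V_d$ is essential exactly when $d\in D$.
\end{proof}

\begin{Lem}\label{odd}
Let $r=2k+1$ and $q=4^{3^{k-1}}$. Then case \textup{(i)(b)} of Theorem~\ref{main} occurs for this $q$, and is realized by a group containing $\PSL_3(q)$ as a normal subgroup of index $3$. Moreover, $\F$ is isomorphic to this system.
\end{Lem}

\begin{proof}
Write $q=q_0^3$, so that $v_3(q_0-1)=k-1$ and $v_3(q-1)=k$. Let $L=\PSL_3(q)$, so $|L|_3=3^{2k}$. In $\Aut(L)$, let $\phi$ be the field automorphism $\lambda\mapsto\lambda^{q_0}$, let $x$ be the image of a permutation matrix of order $3$, and let $h$ be the image of $\operatorname{diag}(\zeta,1,1)$, where $\zeta$ has order $3^k$.

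The Sylow $3$-subgroup of the diagonal subgroup of $\PGL_3(q)$ is $\langle h\rangle\times\langle h^x\rangle$, and $hh^xh^{x^2}=1$. We identify it with $\Lambda=\mathbb Z[\omega]/(3^k)$ in such a way that $h$ corresponds to $1$, $x$ acts as $\omega$ and $\phi$ acts as $q_0$. Put $\pi=\omega-1$, so that $\pi^2\Lambda=3\Lambda$. Then $\Lambda\cap L$ is an ideal of index $3$, so it is $\pi\Lambda$.

Let $g=\phi h$ and $G=L\langle g\rangle$. Both $g^3=h^{1+q_0+q_0^2}$ and $[g,x]=[h,x]=\pi$ lie in $\pi\Lambda$. Hence $|G:L|=3$, and $P=\langle \pi\Lambda,x,g\rangle$ has order $3^{2k+1}$ and is a Sylow $3$-subgroup of $G$. The commutator $[g,x,\dots,x]$ with $j$ entries $x$ is $\pi^j$, which is non-zero for $j<2k$. So $P$ has maximal class, and the second and third terms of its lower central series are $\pi\Lambda$ and $\pi^2\Lambda$. Since $(q_0-1)\Lambda=\pi^{2k-2}\Lambda$, the element $g$ centralizes $\pi^2\Lambda$ but not $\pi\Lambda$. Thus $C_P(\pi^2\Lambda)$ is non-abelian, and $P\cong B(r;1,0,\delta')$ for some $\delta'$ by Lemma~\ref{comm}.

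As $q\equiv1\pmod3$, the element $x\notin P'$ is $L$-conjugate to a diagonal element, which lies in $\Lambda\cap L=P'$. By Alperin's Theorem, $\F_P(G)$ has an essential subgroup. Parts (ii) and (iii) of Lemma~\ref{class} now give $\delta'=0$ and $\F\cong\F_P(G)$. Finally $O^3(G)=L$, so $O^3(\F_P(G))=\F_{P\cap L}(L)$, and $|P:P\cap L|=3$.
\end{proof}

\begin{Lem}\label{exotic}
If $r$ is even, then $\F$ is exotic.
\end{Lem}

\begin{proof}
Suppose that $\F$ is realized by $G$. We may assume that $O_{3'}(G)=1$. Let $L$ be a minimal normal subgroup of $G$. Then $1\ne S\cap L\trianglelefteq S$, so $Z\le L$. If $E$ is essential, then $E=\langle Z^{N_G(E)}\rangle\le L$, and so $S_2\le\langle E^S\rangle\le L$. As $S_{r-2}$ induces an automorphism of order $3$ on $E$, the normal subgroup $\Aut_L(E)$ of $\SL(E)$ is the whole of $\SL(E)$. Lemma~\ref{class}(iv) gives $\F=\F_S(LS)$, and since $O^3(\F)=\F$ we obtain $S\le O^3(LS)\le L$. As $S$ is non-abelian with cyclic centre, $L$ is a non-abelian simple group.

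By Lemmas~\ref{comm}--\ref{cubes}, $S$ has rank $2$ and has no abelian subgroup of index at most $3$. We apply the classification of the finite simple groups. Among the alternating groups, the sporadic groups and the simple groups of Lie type in characteristic $3$, those of $3$-rank at most $2$ have Sylow $3$-subgroups of order at most $27$ \cite[Tables 3.3.1 and 5.6.1, and Section 5.3]{GLS}. So does the Tits group. Hence $L$ is of Lie type over a field of order $q$ prime to $3$.

A finite $3$-subgroup of a connected semisimple algebraic group in characteristic other than $3$ normalizes a maximal torus \cite[II.5.16]{SS}. So $S$ has an abelian normal subgroup whose quotient embeds in the Weyl group of the algebraic group underlying $L$. The order of this Weyl group is therefore divisible by $9$, and the root system is $A_n$ with $n\ge5$, one of $B_n$, $C_n$, $D_n$ with $n\ge6$, or one of $F_4$, $E_6$, $E_7$, $E_8$. Except for ${}^2F_4(q)$, each finite group of one of these types, twisted or not, contains a central product of three copies of $\SL_2(q)$, belonging to mutually orthogonal long roots. It thus has $3$-rank at least $3$. This leaves $L={}^2F_4(q)$, which has a subgroup $\SU_3(q)$ of index prime to $3$ \cite{Ma}. But then $S$ embeds in the algebraic group $\SL_3$, whose Weyl group has order $6$, and this is a contradiction.
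\end{proof}

Lemmas~\ref{abelian}--\ref{exotic} together prove Theorem~\ref{main}.

\end{document}
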